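# Completeness of the Polynomial History-Dependent Invariants of the Lorenz System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A history-dependent invariant of the Lorenz system is a conserved quantity $H(X(t))-\int_0^tQ(X(\tau))\,d\tau$ with $Q$ a polynomial. The known examples arise by choosing a polynomial $H$ and taking $Q$ to be its time derivative. We prove that, for generic parameters near the classical values, there are essentially no others, even if $H$ may be an arbitrary function on the attractor. Equivalently, a polynomial whose integral vanishes on every unstable periodic orbit (UPO) is the time derivative of a polynomial. For each bound on the degree, this holds on an open and dense set of parameters. It follows that bounded polynomial memory variables are polynomial functions of the present state. We also count the independent polynomial labels of UPOs and rule out exact analytic moment closures. The proof combines a regularity theorem for the attractor with a study of resonances at the origin modulo a large prime.

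## I. INTRODUCTION

Conserved quantities are a basic tool for restricting the motion of a dynamical system. A flow with a transitive attractor has no nonconstant continuous first integral on its basin, so its conservation laws must take a more general form. The standard test case is the Lorenz system [1],

$$\dot x=\sigma(y-x),\qquad \dot y=x(\rho-z)-y,\qquad \dot z=xy-\beta z, \tag{1}$$

with classical parameters $(\sigma,\rho,\beta)=(10,28,8/3)$. We write $X=(x,y,z)$, $F$ for the vector field, $\varphi_t$ for its flow, and $L=F\cdot\nabla$.

Invariant algebraic surfaces of (1) exist only for special parameters [2,3]. Toledo [4] instead added a memory variable and obtained a conserved quantity of the form

$$\mathcal C=H(X(t))-\int_0^tQ(X(\tau))\,d\tau, \tag{2}$$

with $H=xy(z+1)+\frac12x^2(z-\rho)-\frac12\beta z^2$. That paper proposed using such invariants to label UPOs and left their complete determination open. A sequel [5] lists eighteen of them, classified by the ansatz that produces them. In every case $H$ is a polynomial and $Q=LH$. Any polynomial can be used in this way, and the resulting value $\mathcal C=H(X(0))$ generally depends on where along an orbit one starts. In averaged form, the same identities give the known relations between the moments of (1) [6].

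This paper addresses the converse question: can a polynomial $Q$ be balanced on the attractor by some other function $H$, perhaps transcendental or fractal? Such a law would be invisible to every polynomial ansatz.

The closest general results belong to Livšic theory. On a hyperbolic basic set, $LH=Q$ has a Hölder solution exactly when $Q$ integrates to zero on all periodic orbits [7]. Solutions are smooth for Anosov systems [8], and there are regularity theorems for horseshoes [9] and piecewise expanding maps [10]. These results do not treat the equilibrium inside the Lorenz attractor, and they do not yield algebraic solutions. We show that generically the solution is a polynomial. We know of no earlier result of this kind for the Lorenz system.

Several ideas in the proof are borrowed. The regularity argument adapts Journé's interpolation [11], used on Cantor sets in [9], and the propagation principle behind Hartogs' lemma. Dense resonances as an obstruction go back to Poincaré. Reduction modulo $p$ is familiar from the theory of $p$-curvature [12], and the system to which we reduce is one of Segur's integrable cases [2].

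## II. THE LORENZ SYSTEM: WEIGHTS AND GEOMETRY

### A. Weighted Form of the Equations

For $\rho>1$, the eigenvalues at the origin are the roots $\lambda_1>0>\lambda_2$ of $(\lambda+\sigma)(\lambda+1)=\sigma\rho$, together with $\lambda_3=-\beta$. Put $\kappa=\sigma+\lambda_1$, $Y=\sigma y-\kappa x$ and $Z=\sigma z$. Then $L=D+N$, where

$$D=\lambda_1x\,\partial_x+\lambda_2Y\partial_Y+(\lambda_3Z+\kappa x^2)\,\partial_Z,\qquad N=Y\partial_x-xZ\,\partial_Y+xY\partial_Z. \tag{3}$$

Give $x$ weight 1, and give $y,z,Y,Z$ weight 2. Let $R_n$ be the span of the monomials in $x,Y,Z$ of weight $n$. The space $\mathcal P_d=R_0\oplus\dots\oplus R_d$ of real polynomials of weight at most $d$ is the same in both coordinate systems.

The operator $D$ preserves weight. The operator $N$ raises it by one and annihilates

$$A=Z-\tfrac12x^2,\qquad B=Y^2+Z^2 .$$

Hence $L$ maps the space

$$\mathcal S_d=\mathcal P_{d-1}\oplus\operatorname{span}\{A^aB^b:2a+4b=d\}$$

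into $\mathcal P_d$.

Dividing $(x,Y,Z)$ by $(\lambda_1,\lambda_1^2,\lambda_1^2)$ and multiplying time by $\lambda_1$ preserves the form (3) and divides its four coefficients by $\lambda_1$. The three ratios $(\lambda_2,\lambda_3,\kappa)/\lambda_1$ are coordinates on parameter space: the identity $\lambda_2+\kappa=-1$ recovers $\lambda_1$, and then $\sigma,\rho,\beta$.

### B. The Strange Attractor

Let $\mathcal U$ be an open set of positive parameters, with $\rho>1$, on which the following standard properties hold.

**(L1)** There is an attractor $\Lambda$ with a dense forward orbit, whose only equilibrium is the origin. It is the maximal invariant set of a trapping region that can be kept fixed under small changes of the parameters. It is singular hyperbolic: there is a dominated splitting $E^s\oplus E^{cu}$ in which the line $E^s$ is uniformly contracted and area in $E^{cu}$ is uniformly expanded. In particular, its periodic orbits are hyperbolic, and their unstable manifolds lie in $\Lambda$ and are tangent to $E^{cu}$.

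**(L2)** Near $\Lambda$, the bundle $E^s$ extends continuously and invariantly, and is dominated by an invariant cone field around $E^{cu}$. It is tangent to an invariant, exponentially contracting foliation by smooth curves.

**(L3)** On a cross-section, the quotient of the return map by stable curves is an expanding map $f:[-1,1]\setminus\{0\}\to[-1,1]$. It is increasing on each side of $0$, with $f(0^\pm)=\mp1$, $f(1)\in(0,1)$ and $f(-1)\in(-1,0)$. Every open interval has an iterate containing $(0,1)$. The curve over $0$ lies in $W^s(0)$, and the curves over $\pm1$ meet $W^u(0)$.

Some neighborhood of the classical parameters has these properties. This follows from Tucker's theorem [13], together with [14] for (L1) and [15] for (L2). For (L3), see also [16] and [17, Sec. 2].

We extend the strong stable foliation of (L2) to the whole basin by the flow. A *stable curve* is the projection of a leaf, along the flow, to a local section. Fix a periodic orbit $\gamma\subset\Lambda$ passing over $(0,1)$, and let $O$ be the union of the leaves that meet $W^u(\gamma)$.

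**Lemma 1.** *The set $O$ is open and invariant. It omits the origin and meets both $W^s(0)$ and $W^u(0)$. Homoclinic points are dense in the immersed surface $W^u(\gamma)$.*

*Proof.* The surface $W^u(\gamma)$ is invariant and transverse to the leaves, so $O$ is open and invariant. The leaf through the origin is tangent to the flow, so it misses $W^u(\gamma)$.

Every arc of $W^u(\gamma)$ in the cross-section has an iterate covering $(0,1)$. This iterate meets the stable curve of $\gamma$. It also meets the curve over $f(1)$, which contains a point of $W^u(0)$. The next iterate covers $0$. ∎

## III. A COMPLETE CLASSIFICATION OF HISTORY-DEPENDENT INVARIANTS

### A. Statement and Method

**Theorem.** *For every $d\ge1$ there is an open dense set $\mathcal G_d\subset\mathcal U$ on which the following are equivalent for all $Q\in\mathcal P_d$.*

1. *There is a function $H:\Lambda\to\mathbb R$, with no regularity assumed, such that (2) is conserved along every trajectory in $\Lambda$.*
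2. *The memory $\int_0^tQ\,d\tau$ is bounded for $t\ge0$ along some trajectory whose $\omega$-limit set is $\Lambda$.*
3. *The integral of $Q$ over every periodic orbit in $\Lambda$ is zero.*
4. *$Q=LP$ for a polynomial $P\in\mathcal S_d$.*

*In that case $H-P$ is constant on each trajectory, and constant on $\Lambda$ if $H$ is continuous. On the dense $G_\delta$ set $\mathcal G=\bigcap_d\mathcal G_d$, the classification holds in all degrees at once.*

The harmonic oscillator $\dot\zeta=i\zeta$ illustrates the method. There $L(\zeta^a\bar\zeta^b)=i(a-b)\zeta^a\bar\zeta^b$, so a polynomial is a derivative exactly when its resonant terms, those with $a=b$, vanish. These are also the terms detected by periodic orbits.

For the Lorenz system, both links require proof. Sections III B and III C show that condition 3 makes $Lu=Q$ solvable to every order at the origin. Sections III D and III E show that, on a dense set of resonant parameters, such an expansion can be truncated to an exact solution. Below, $C$ denotes a constant that may change from line to line.

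### B. From Periodic Orbits to a Smooth Solution

**Proposition 1.** *For every parameter in $\mathcal U$, condition 3 implies that $Lu=Q$ has a solution $u\in C^\infty(O)$.*

Call a function $u$ on a local section *expandable on a set $S$* if it has uniform Taylor expansions there. That is, for each $n$ there is a $C$ such that every $X\in S$ has a polynomial $T_X$ of degree less than $n$, with coefficients bounded by $C$, satisfying

$$|u(X+\xi)-T_X(\xi)|\le C|\xi|^n\qquad\text{for }|\xi|\le 1/C .$$

By the converse of Taylor's theorem [18], a function that is expandable on an open set is smooth there.

*Proof.* **Step 1: a continuous solution.** For $X,X'$ on one strong stable leaf, put

$$\Delta(X,X')=\int_0^\infty\big[Q(\varphi_tX)-Q(\varphi_tX')\big]\,dt .$$

Integrating $Q$ defines a single-valued function $u$ on $\gamma$. The rule

$$u(X')=u(X)+\Delta(X,X') \tag{4}$$

extends it to a function $u^s$ on $W^s(\gamma)$. The analogous backward integral extends it to a function $u^u$ on $W^u(\gamma)$.

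Every homoclinic point is transverse, so it lies with $\gamma$ in a hyperbolic basic set. Livšic's theorem gives a continuous solution on that set. Once normalized on $\gamma$, this solution agrees with both $u^s$ and $u^u$. Hence $u^s=u^u$ at homoclinic points.

Given $X'\in O$, choose $X\in W^u(\gamma)$ on its leaf and set $u(X')=u^u(X)+\Delta(X,X')$. Letting $X$ follow $X'$ by holonomy defines a continuous function near $X'$. It equals $u^s$ on $W^s(\gamma)$, which is dense there by Lemma 1, so it does not depend on the choice of $X$.

We obtain a continuous function on $O$ that satisfies (4) and $u(\varphi_tX)-u(X)=\int_0^tQ\,d\tau$. Its set of smooth points is invariant, and smoothness can be tested on local sections near $\Lambda$.

**Step 2: complex stable curves.** Take $g=\varphi_\tau$ with $\tau$ so large that $s(X)=\|Dg|E^s_X\|\le1/8$ and vectors in the center-unstable cone are stretched by a factor of at least $8s(X)$. Put $c_n(X)=\prod_{j<n}4s(g^jX)$. The maps

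$$\xi\mapsto\big[g(g^nX+c_n\xi)-g^{n+1}X\big]/c_{n+1}$$

are holomorphic on a fixed ball in $\mathbb C^3$, with uniformly bounded second derivatives. Their linear parts contract $E^s$ by the factor $1/4$ and expand the cone by at least $2$.

We apply the stable manifold theorem for sequences of maps [19, Thm. 6.2.8], whose graph transform preserves holomorphic graphs. It shows that the local leaf extends to a holomorphic disc $W_{\mathbb C}(X)$ of uniform size. Moreover, for some $\varepsilon>0$:

- (a) if $X'\in W_{\mathbb C}(X)$, then $|g^nX'-g^nX|\le C2^{-n}c_n(X)|X'-X|$;
- (b) if $|g^nX'-g^nX|\le\varepsilon c_n(X)$ for all $n\geq 0$, then $X'\in W_{\mathbb C}(X)$.

By (a), $\Delta(X,\cdot)$ is holomorphic and uniformly bounded on the disc. Project the discs along the complex flow to a small analytic section. In suitably scaled real coordinates $(a,b)$, the stable curves become graphs

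$$a=h_c(b),\qquad h_c(0)=c\in\mathbb R,\qquad |h_c|<\tfrac12 .$$

Both $h_c$ and $u_c(b)=u(h_c(b),b)$ are holomorphic and uniformly bounded for complex $|b|<1$.

We claim that distinct complex graphs are disjoint. Suppose that the graphs through real points $X_1,X_2$ meet. Then $\varphi_\theta X_2'=X_1'$ for some $X_j'\in W_{\mathbb C}(X_j)$ and $\theta\in\mathbb C$. Here $|\theta|$ and $|X_j'-X_j|$ are at most a number $\eta$ that tends to zero with the size of the chart. Since $\varphi_\theta$ commutes with $g$, (a) gives

$$|g^n\varphi_\theta X_2-g^nX_1|\le C\eta\,2^{-n}\big[c_n(X_1)+c_n(X_2)\big].$$

In particular, the two real orbits stay $O(\eta)$ apart. Uniform continuity of $\log s$ then gives $c_n(X_2)\le2^nc_n(X_1)$, and (b) yields $\varphi_\theta X_2\in W_{\mathbb C}(X_1)$. Thus $X_2$ lies on the first graph, and the two stable curves coincide.

**Step 3: expansions on a horseshoe.** Choose a horseshoe in $O$ containing $\gamma$. Along its local unstable manifolds, $u$ is given by the backward analogue of (4). Its derivatives of each order along these manifolds are therefore uniformly bounded [8].

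On a small section at $\gamma$, the unstable curves of the horseshoe cut each stable curve in a uniformly bi-Lipschitz copy of one dynamically defined Cantor set [20, Ch. 4 and App. 1]. Such a set has positive Hausdorff dimension. It is also uniformly perfect: for each $n$, every small $\delta$-neighborhood of one of its points contains $n$ of its points at mutual distances at least $\delta/C$. We show that $u$ is expandable on the union of these unstable curves.

Fix $n$ and a point of this union. Use affine coordinates centered there, with axes tangent to the two curves through the point, and magnify the square of half-side $\delta$ to $[-1,1]^2$. As $\delta\to0$, the stable curves approach vertical lines. We can also select $n$ unstable curves that are $o(1)$-close to horizontal lines, at uniformly separated heights $b_1,\dots,b_n\in[-\frac12,\frac12]$.

Let $\chi$ be a function on this square with $|\chi|\le1$, whose $n$th derivatives along all these curves are at most $\eta\le1$. On each curve, $\chi$ is within $O(\eta)$ of a polynomial of degree less than $n$ with bounded coefficients. Let $\pi_j(a)$ be this polynomial on the $j$th unstable curve, and let $\ell_j$ be the Lagrange basis for the heights $b_j$. Interpolating along each stable curve gives

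$$\chi(a,b)=\sum_j\pi_j(a)\ell_j(b)+O(\eta)+o(1)\qquad\text{on }[-\tfrac12,\tfrac12]^2 .$$

Discarding the terms of total degree at least $n$ costs $C\theta^n$ on $[-\theta,\theta]^2$. Fix $\theta\le\frac12$ with $C\theta^n\le\frac12\theta^{n-1/2}$. For small $\delta$ and $\eta$, we obtain a polynomial $T$ of degree less than $n$, with bounded coefficients, such that

$$|\chi-T|\le\theta^{n-1/2}\qquad\text{on }[-\theta,\theta]^2. \tag{5}$$

Now put $\delta_j=\delta_0\theta^j$, $M=\delta_0^{1/2-n}(1+\sup|u|)$ and $T_0=0$. We construct polynomials $T_j$ with $|u-T_j|\le M\delta_j^{n-1/2}$ on the square of half-side $\delta_j$. To pass from $j$ to $j+1$, apply (5) to

$$\chi(\xi)=\frac{(u-T_j)(\delta_j\xi)}{M\delta_j^{n-1/2}} .$$

The coefficients of degree $k$ in $T_{j+1}-T_j$ are then $O(M\delta_j^{n-1/2-k})$. Hence all coefficients of $T_j$ are at most $CM$, with $C$ independent of $\delta_0\le1$. The $n$th derivatives of $\chi$ along the curves are thus $O(\delta_0^{1/2})$, and the induction closes for small $\delta_0$.

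The limit polynomial approximates $u$ with error $O(|\xi|^{n-1/2})$, uniformly in the base point. Since $n$ is arbitrary, this proves expandability.

**Step 4: propagation along stable curves.** Work in a chart from Step 2. Suppose that $u$ is expandable on a set that meets each stable curve in a compact set $E\subset\{|b|\le\frac14\}$ whose logarithmic capacity is bounded below. We claim that $u$ is smooth over $|b|<\frac14$.

Fix one curve and subtract its graph from $a$, so that it becomes $h_0=0$. For $c\ne0$, Step 2 shows that $-\log|h_c|$ is positive and harmonic. Harnack's inequality gives

$$|c|^7\le|h_c(b)|\le|c|^{1/7}\qquad(|b|\le\tfrac34). \tag{6}$$

For distinct indices, $(h_c-h_{c'})/(h_{c''}-h_{c'})$ omits the values $0$ and $1$. Fix an integer $m$. By Schottky's theorem, all differences between $0,h_\delta,h_{2\delta},\dots,h_{m\delta}$ are comparable in modulus to $|h_\delta|$ on $|b|\le\frac34$, uniformly in $\delta$.

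Let $\sum_{j<m}p_{j,\delta}(b)a^j$ interpolate the values $u_{k\delta}(b)$ at the nodes $h_{k\delta}(b)$, for $1\le k\le m$. Its coefficients are holomorphic, and

$$p_{j,\delta}=O(\delta^{-7j})\ \text{ on }|b|\le\tfrac34,\qquad p_{j,\delta}=t_j+O(\delta^{(m-j)/7})\ \text{ on }E .$$

Here $t_j(b)$ is the coefficient of $a^j$ in the expansion of $u$ at $(0,b)$.

The two-constants theorem [21] provides $\vartheta>0$, depending only on the capacity bound, such that

$$p_{j,\delta}-p_{j,\delta/2}=O\big(\delta^{\vartheta(m-j)/7-7j}\big)\qquad(|b|\le\tfrac12).$$

For large $m$ the exponent is positive. Summing over dyadic $\delta$ extends each $t_j$ to a bounded holomorphic function on $|b|<\frac12$.

The function $u_c-\sum_{j<n}t_jh_c^j$ is bounded on that disc and is $O(|c|^{n/7})$ on $E$. A second use of the two-constants theorem, followed by (6), gives

$$u(a,b)=\sum_{j<n}t_j(b)a^j+O\big(|a|^{\vartheta'n/49}\big)\qquad(|b|\le\tfrac13),$$

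with $\vartheta'>0$ independent of $n$. Since $n$ is arbitrary and the constants are locally uniform in the chosen curve, the claim follows.

The Cantor sets of Step 3 have capacity bounded below, being uniformly bi-Lipschitz copies of one set of positive dimension. Thus $u$ is smooth near $\gamma$ and, by invariance, near every point of $W^u(\gamma)$. On any leaf in $O$, the points near which $u$ is smooth form a nonempty open set. The claim, with $E$ an interval, shows that this set is also closed. Hence $u\in C^\infty(O)$. ∎

### C. Passage Near the Origin

**Proposition 2.** *Suppose that $Lu=Q$ has a solution in $C^\infty(O)$. Then for every $n$ there is a polynomial $\hat u$ with $L\hat u-Q=O(|X|^{n+1})$ at the origin.*

*Proof.* Fix a small $\varepsilon>0$. By Lemma 1 and the Hartman–Grobman theorem, there are orbit segments $X(t)$, $0\le t\le T$, in the $\varepsilon$-ball about the origin, with $T\to\infty$, whose two endpoints converge to points of $O$. Put $\tau=\min(t,T-t)$. Hyperbolicity of the origin gives $|X(t)|\le C\varepsilon e^{-c\tau}$ for some $c>0$.

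Let $J(t)$ be the $n$-jet at $\xi=0$ of $u(X(t)+\xi)$. We have

$$\frac{d}{dt}u(X+\xi)=Q(X+\xi)-\big[F(X+\xi)-F(X)\big]\cdot\nabla_\xi u(X+\xi).$$

The vector field in brackets vanishes at $\xi=0$, so it acts on $n$-jets. Therefore

$$\dot J=-L_0J+Q_*+e(t),\qquad |e(t)|\le C\varepsilon e^{-c\tau}(1+|J(t)|), \tag{7}$$

where $L_0$ is the action of $L$ on $n$-jets at the origin and $Q_*$ is the jet of $Q$ there.

Split the jet space, of dimension $m$, according to the signs of the eigenvalues of $-L_0$, which are real. Integrate the decaying part of (7) from $0$, the growing part from $T$, and the neutral part from the nearer endpoint. For $S=\sup_t(1+\tau)^{-m}|J(t)|$, this gives

$$S\le C\big(1+|J(0)|+|J(T)|\big)+C\varepsilon(1+S),$$

with $C$ independent of $\varepsilon$ and $T$. Fix $\varepsilon$ with $C\varepsilon<\frac12$. The endpoint jets stay bounded as $T\to\infty$, and hence so do $S$ and $\int_0^T|e|\,dt$.

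If a linear functional $w$ satisfies $wL_0=0$, then

$$T\,w(Q_*)=w\big(J(T)-J(0)\big)-\int_0^Tw(e)\,dt$$

is bounded, so $w(Q_*)=0$. Thus $Q_*$ lies in the range of $L_0$. ∎

### D. An Independence Lemma from Elliptic Functions

Fix $d\ge1$. Call a polynomial *elementary* if it has one of the forms

$$A^{j-2b}B^b\,N^{d-1-2j}x,\qquad A^{j-2b}B^b\,N^{d-2-2j}Z, \tag{8}$$

with all exponents nonnegative.

The elementary polynomials and the monomials $A^aB^b$ of weight $d$ together span $R_d$. To see this, work modulo the ideal $(A,B)$. In weight $n\ge2$, a basis is $x^n,\ x^{n-2}Y$, and $N$ maps it to $nx^{n-1}Y,\ -\frac n4x^{n+1}$. Since $Nx$ and $Z$ form a basis in weight 2, the pair $N^{n-1}x,\ N^{n-2}Z$ is a basis in weight $n$. Induction on the weight proves the assertion.

**Lemma 2.** *Let $r$ be an odd positive integer. There is a multiple $l_*$ of $r$ with the following property for all sufficiently large primes $p$. Form the matrix whose $(l,e)$ entry is the coefficient of $xY^lZ^{(p-1)/2-l}$ in $N^{p-d}e$, where $l\in\{0,r,\dots,l_*\}$ and $e$ runs over the list (8). Its columns are linearly independent modulo $p$.*

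*Proof.* **Fourier series.** The trajectory of $N$ through $(0,is,1)$ has $A=1$ and $B=1-s^2$, and satisfies $\ddot x=-x-x^3/2$. Its solution is

$$x=2ik\alpha\,\operatorname{sn}(\alpha t,k),\qquad Z=1+\tfrac12x^2,\qquad s=\frac{2k}{1+k^2},\quad\alpha=(1+k^2)^{-1/2}.$$

Let $K,K'$ be the complete elliptic integrals and $q=e^{-\pi K'/K}$ the nome. Put $\omega=\pi\alpha/(2K)$ and $\psi_n=q^{n/2}/(1-q^n)$. The classical expansions of $\operatorname{sn}$ and $\operatorname{sn}^2$ [22, §22.11] give

$$x=8i\omega\sum_{n\text{ odd}}\psi_n\sin n\omega t,\qquad Z=\text{const}+8\omega^2\sum_{n\text{ even}}n\psi_n\cos n\omega t, \tag{9}$$

where $n\geq1$. Define

$$F_j^\pm(s)=\omega^{1-2j}\sum n^{1-2j}\psi_n ,$$

summing over even $n$ for $+$ and over odd $n$ for $-$. To the two polynomials in (8) we attach the functions $G_e=(1-s^2)^bF_j^-$ and $G_e=(1-s^2)^bF_j^+$, respectively.

The map $k\mapsto s$ takes the unit disc conformally onto $\Omega=\mathbb C\setminus\{s\in\mathbb R:|s|\ge1\}$. On the disc, $K$ is holomorphic and nonzero, and $q^{1/2}$ is odd, holomorphic and of modulus less than one. Thus $F_j^+$ is even, $F_j^-$ is odd, and both are holomorphic on $\Omega$. The Taylor series of $\omega$ and $\psi_n$ in $s$ have rational coefficients, with $\omega(0)=1$ and $\psi_n=O(s^n)$.

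**Behavior at $s=1$.** As $s\uparrow1$, the quantity $1/\omega$ is asymptotic to a positive multiple of $\log\frac1{1-s}$. Moreover, $\psi_n=1/(2\sinh cn\omega)$ with $c=K'/\alpha\to\pi/\sqrt2$. Hence

$$\omega^{2j}F_j^\pm=\sum n^{-2j}\,\frac{n\omega}{2\sinh cn\omega}.$$

For $j\ge1$, this has a finite positive limit by dominated convergence. For $j=0$, multiplying by $\omega$ gives a Riemann sum with a finite positive limit. So $F_0^\pm,F_1^\pm,F_2^\pm,\dots$ grow like the distinct powers $1,2,4,\dots$ of $\log\frac1{1-s}$.

It follows that a sum $\sum_ja_j(1-s^2)F_j^\pm$, with one fixed sign and polynomials $a_j$ not all zero, cannot extend holomorphically across $s=1$. Indeed, after division by the largest power of $1-s^2$ common to the coefficients, it would be a meromorphic function growing like a positive power of a logarithm.

**Independence on a progression.** Let $G$ be a linear combination of the $G_e$ whose Taylor coefficients of order $1$ modulo $r$ all vanish. Then on the unit disc

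$$G(s)=-\sum_{\zeta^r=1,\ \zeta\ne1}\zeta^{-1}G(\zeta s).$$

Since $r$ is odd, these $\zeta$ are not real. The right side is therefore holomorphic at $s=\pm1$, and so are the even and odd parts of $G$. By the preceding paragraph, the combination is trivial.

There are finitely many $e$. Hence, for some $l_*$, the rational matrix $\big([s^{l+1}]G_e\big)$, with $l=0,r,\dots,l_*$, has independent columns. This matrix does not depend on $p$, so its columns remain independent modulo every large prime.

**Reduction modulo $p$.** Differentiating (9) at $t=0$ gives

$$(N^{p+1-d}e)(0,is,1)=8\epsilon\,(1-s^2)^b\,\omega^{p+1-2j}\sum n^{p-2j}\psi_n ,$$

where $\epsilon$ is a power of $i$ and $n$ has the parity attached to $e$. Modulo $s^{l_*+2}$, only finitely many terms occur, and their coefficients are $p$-integral for large $p$. Modulo $(p,s^{l_*+2})$ we have $n^p\equiv n$ and $\omega^p\equiv1$, so the right side reduces to $8\epsilon G_e$.

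On the plane $x=0$ we have $N=Y\partial_x$. The coefficient of $s^{l+1}$ on the left is therefore $i^{l+1}$ times the $(l,e)$ entry in the lemma. Thus the two matrices agree modulo $p$, up to multiplying rows and columns by units. ∎

### E. Resonant Parameters

**Proposition 3.** *For each $d\ge1$, there is a dense set of parameters in $\mathcal U$ with the following property. If $Q\in\mathcal P_d$ and $Lu=Q$ is solvable to every order at the origin, then $Q\in L\mathcal S_d$.*

*Proof.* **Choice of eigenvalues.** Normalize $\lambda_1=1$ as in Sec. II A, and let $\nu_2,\nu_3<0$ be target values of $\lambda_2,\lambda_3$. Choose positive integers $a,r$, with $r$ odd, such that $a/r$ is close to $(2-\nu_2)/(2-\nu_3)$. Take $l_*$ from Lemma 2. For a large prime $p$, set

$$m_0=\Big\lfloor\frac{p}{2-\nu_3}\Big\rfloor,\qquad\lambda_2=2-\frac{pa}{rm_0},\qquad\lambda_3=2-\frac p{m_0}. \tag{10}$$

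As real numbers, $\lambda_2,\lambda_3$ can be made arbitrarily close to their targets. Modulo $p$, however, $(\lambda_1,\lambda_2,\lambda_3)\equiv(1,2,2)$. These are the eigenvalue ratios of the integrable case $(\sigma,\rho,\beta)=(\frac12,0,1)$.

For $l\in\{0,r,\dots,l_*\}$, put $M=(p-1)/2-l$. Consider the monomials $f_m=x^{p-2l-2m}Y^lZ^m$ for $0\le m\le M$. They satisfy

$$Df_m=\delta_mf_m+\kappa m f_{m-1},\qquad\delta_m=\frac p{m_0}\Big(m_0-\frac{al}r-m\Big).$$

Every $\delta_m$ vanishes modulo $p$. The one with $m=m_0-al/r$ vanishes exactly. This index lies in $[0,M]$ for large $p$, because $m_0/p\to1/(2-\nu_3)\in(0,\frac12)$.

**Obstructions.** Define a functional $w_l$ on $R_p$ by

$$w_l(f_M)=1,\qquad w_l(f_{m-1})=-\frac{\delta_m}{\kappa m}\,w_l(f_m),$$

and let it vanish on monomials with any other power of $Y$. Then $w_l(Df_m)=0$ for $m\ge1$. Also $w_l(Df_0)$ is a multiple of $\prod_m\delta_m=0$. Since $D$ preserves the degree in $Y$, we have $w_lD=0$ on $R_p$.

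Regard $\kappa$ as an indeterminate, and let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. The functional $w_l$ has coefficients in $\mathbb Z_{(p)}[\kappa,\kappa^{-1}]$. Modulo $p$, it extracts the coefficient of $xY^lZ^M$.

For $0<n<p$, the operator $D$ on $R_n$ is triangular, with diagonal entries congruent to $n$. It is thus invertible over $\mathbb Z_{(p)}[\kappa]$, and it reduces to multiplication by $n$ modulo $(p,\kappa)$. Consequently

$$\Phi=N(D^{-1}N)^{p-1-d}:R_d\to R_p$$

is defined over $\mathbb Z_{(p)}[\kappa]$, and reduces modulo $(p,\kappa)$ to a nonzero multiple of $N^{p-d}$.

Reduce the matrix $\big(w_l(\Phi e)\big)$ modulo $p$. Its entries become polynomials in $\kappa$, and at $\kappa=0$ its columns are independent by Lemma 2. Some maximal minor of the original matrix is therefore a nonzero Laurent polynomial. Its columns are thus independent for all but finitely many real $\kappa$.

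Since $\Phi$ annihilates the monomials $A^aB^b$, the spanning property of (8) gives, for these $\kappa$,

$$f\in R_d,\quad\Phi f\in DR_p\quad\Longrightarrow\quad f\in\operatorname{span}\{A^aB^b:2a+4b=d\}. \tag{11}$$

The parameters obtained in this way are dense in $\mathcal U$.

**Truncation.** At such a parameter, let $L\hat u-Q=O(|X|^{p+1})$, and write $\hat u=\sum u_n$ with $u_n\in R_n$. The error has no terms of weight at most $p$, so

$$Du_n+Nu_{n-1}=Q_n\qquad(n\le p),$$

where $Q_n$ is the component of $Q$ of weight $n$. Since $Q_n=0$ for $n>d$, iteration gives $\Phi u_d=\pm Du_p$. By (11), $u_d$ is a polynomial in $A$ and $B$, and so $Nu_d=0$. Hence $P=u_0+\dots+u_d$ belongs to $\mathcal S_d$ and satisfies $LP=Q$ exactly. ∎

### F. Proof of the Theorem

Condition 4 implies conditions 1 and 2, with $H=P$. Condition 1 implies condition 3 by evaluation after one period.

If condition 2 holds, the integrals of $Q$ over all segments of that forward trajectory have a common bound. By continuity, the same bound holds for all orbit segments in $\Lambda$. Traversing a periodic orbit repeatedly gives condition 3.

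Let $V_d\subset\mathcal P_d$ be the subspace defined by condition 3. It contains $L\mathcal S_d$. Define $\mathcal G_d$ as the set of parameters where $V_d=L\mathcal S_d$. Propositions 1–3 show that $\mathcal G_d$ is dense.

It remains to prove openness. A polynomial first integral is constant on $\Lambda$, hence on its open basin, and hence everywhere. Thus $\dim L\mathcal S_d=\dim\mathcal S_d-1$ throughout $\mathcal U$, and the codimension of $L\mathcal S_d$ in $\mathcal P_d$ is the constant

$$n_d=\binom{\lfloor d/2\rfloor+2}{2}+\begin{cases}1,&d\text{ odd},\\-\lfloor d/4\rfloor,&d\text{ even}.\end{cases} \tag{12}$$

A parameter belongs to $\mathcal G_d$ exactly when integration over some $n_d$ periodic orbits gives independent functionals on $\mathcal P_d$. These orbits are hyperbolic, so they persist inside the trapping region, and their functionals remain independent. Hence $\mathcal G_d$ is open.

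The assertions about $H-P$ follow by subtraction and transitivity. Baire's theorem shows that $\mathcal G$ is dense. ∎

### G. Memory Variables and the Labels of UPOs

The classification extends to memory variables that feed on earlier ones.

**Corollary 1.** *Take a parameter in $\mathcal G$, and augment (1) by polynomial equations*

$$\dot v_j=Q_j(X,v_1,\dots,v_{j-1}),\qquad j=1,\dots,m .$$

*Suppose that all $v_j$ are bounded for $t\ge0$ along a solution for which $X(t)$ has $\omega$-limit set $\Lambda$. Then there are polynomials $P_j$ with $v_j(t)=P_j(X(t))$ along that solution.*

*Proof.* Assume this for $v_1,\dots,v_{j-1}$. Substitution makes $\dot v_j$ a polynomial in $X$ with bounded integral. By the theorem, it equals $LP_j$ for some polynomial $P_j$. Adjusting the constant term of $P_j$ completes the induction. ∎

Unlike the value of (2), the memory gained over one period, $\oint Q\,dt$, does not depend on the starting point. It is therefore a well-defined label of a UPO. On $\mathcal G_d$ there are exactly $n_d$ linearly independent labels of weight at most $d$, including the period. After division by the period, the remaining ones satisfy no analytic relation either.

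**Corollary 2.** *Take a parameter in $\mathcal G_d$, and let $1,Q_1,\dots,Q_{n_d-1}$ be a basis of $\mathcal P_d$ modulo $L\mathcal S_d$. The vectors of time averages $(\langle Q_1\rangle,\dots,\langle Q_{n_d-1}\rangle)$ over the UPOs are dense in a convex set with nonempty interior. In particular, no nonzero real-analytic function on $\mathbb R^{n_d-1}$ vanishes on all of them.*

*Proof.* By the theorem, the vectors lie in no affine hyperplane. By (L3), every periodic orbit passes over $(0,1)$, and any two are joined in both directions by transverse heteroclinic orbits. Any finite collection of them thus lies in one hyperbolic basic set. Shadowing gives periodic orbits that spend approximately prescribed fractions of their period near each member of the collection. Hence the closure of the set of vectors is convex. ∎

## IV. DISCUSSION AND FUTURE DIRECTIONS

The theorem determines the scope of the construction in [4,5]. For generic parameters, differentiating polynomials produces every polynomial memory integrand that can be balanced on the attractor. Every other polynomial has unbounded memory along each trajectory that fills the attractor. Likewise, the identities $\langle LP\rangle=0$ are the only linear moment relations valid on all UPOs, and Corollary 2 excludes any further exact analytic closure.

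The genericity is topological. We have not shown that $\mathcal G$ has full Lebesgue measure, or that it contains the single point $(10,28,8/3)$. Propositions 1 and 2 do hold at that point. Several questions remain.

- **Theoretical:** Is $\mathcal G=\mathcal U$? The parameters (10) require two eigenvalue ratios to vary, so even the family with fixed $\sigma$ and $\beta$ needs a further argument.
- **Computational:** Membership in $\mathcal G_d$ is equivalent to the nonvanishing of some $n_d\times n_d$ determinant of integrals over UPOs. Validated numerics could therefore certify it for a given $d$ and a given parameter.
- **Physical:** Larger truncations of convection have similar balance laws. It is natural to ask whether their periodic orbits also exclude additional ones.

## V. CONCLUSION

For generic parameters near the classical values, the history-dependent invariants of the Lorenz attractor with polynomial memory are, up to a constant on each trajectory, exactly the quantities $P(X(t))-\int_0^tLP\,d\tau$ with $P$ a polynomial. The polynomial form of the local term is forced by the periodic orbits alone. The integrals that distinguish these orbits come from the polynomials that are not derivatives, and Eq. (12) counts them in every weight.

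## DATA AVAILABILITY STATEMENT

No data were generated and no numerical calculations were performed for this work.
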